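\documentclass{article}

\usepackage{amsmath,amssymb}

\def\qed{$\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of the smoothness of the density for spatially homogeneous SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nualart and Quer-Sardanyons proved that the solution to a non-degenerate
stochastic partial differential equation with smooth coefficients, a
non-negative fundamental solution and a spatially homogeneous Gaussian noise
has a $\mathcal{C}^\infty$ density at each point. We give a short,
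self-contained proof of this theorem under the same hypotheses. The solution is
never differentiated. We replace it by a Picard iterate of fixed order on a
short final time interval, and we integrate by parts along one deterministic
direction. This shows that the characteristic function decays faster than any
power. The main tools are Burkholder's inequality and the Cameron--Martin
formula.
\end{abstract}

\section{Introduction}

This paper is concerned with the regularity of the law of the solution to
\begin{equation}
Lu(t,x)=\sigma(u(t,x))\dot W(t,x)+b(u(t,x)),\qquad t\ge 0,\ x\in\R^d,
\label{spde}
\end{equation}
with zero initial data. Here $L$ is a second order differential operator whose
fundamental solution $\Gamma$ is a non-negative measure. The Gaussian noise $W$
is white in time, with spatial correlation $f\ge0$ and spectral measure $\mu$
(see Section \ref{prel}). The equation is understood in its mild form
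\begin{align}
u(t,x)={}&\int_0^t\int_{\R^d}\Gamma(t-s,x-y)\sigma(u(s,y))W(ds,dy)\nonumber\\
&+\int_0^t\int_{\R^d}b(u(t-s,x-y))\Gamma(s,dy)ds,
\label{mild}
\end{align}
as in Walsh \cite{walsh} and Dalang \cite{Da}. The effect of the noise over a
time interval of length $\delta$ is measured by
\begin{equation}
g(\delta)=\int_0^\delta\int_{\R^d}|\cF\Gamma(s)(\xi)|^2\mu(d\xi)ds,
\label{g}
\end{equation}
which is assumed to be finite.

\medskip

Nualart and Quer-Sardanyons \cite[Theorem 6.2]{NQ} showed that $u(t,x)$ has a
$\mathcal{C}^\infty$ density for $t>0$ if $\sigma$ and $b$ are smooth with
bounded derivatives, $|\sigma|$ is bounded away from zero, and $g(\delta)$ is
bounded below by a power of $\delta$. Their theorem unifies and improves
earlier results on the heat and wave equations \cite{carmona,MS,mms,qs2}. Its
proof has three parts. The first, which rests on \cite{QS,qs2}, shows that
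$u(t,x)$ is infinitely differentiable in the sense of Malliavin. It requires
mollifying $\Gamma$, writing a Hilbert-valued stochastic equation for each
iterated derivative, and passing to the limit in these equations. The second
part bounds the negative moments of the Malliavin matrix. The third invokes
Malliavin's smoothness criterion \cite[Theorem 2.1.4]{nualart}. The later
treatments known to us, such as \cite{quer,HHNS}, keep this structure and quote
the first part.

\medskip

We prove the same result (Theorem \ref{main}) without any of these three parts.
Keep the contribution of the time interval $[0,t-\delta]$ to (\ref{mild}) as it
is, and perform $n$ Picard iterations on $[t-\delta,t]$. Each iteration reduces
the error by a factor of order $\sqrt{g(\delta)}+\delta$. The $n$th iterate is
a finite expression in the noise on $[t-\delta,t]$, so the product and chain
rules suffice to differentiate it in the direction of $\Gamma(t-\cdot,x-*)$
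restricted to that interval. With the direction normalised, the derivative is
at least a constant times $\sqrt{g(\delta)}$ in absolute value, outside an
event of small probability. Integrating by parts $n$ times, we obtain
\begin{equation}
\big|Ee^{i\lambda u(t,x)}\big|\le
C_n|\lambda|\big(\sqrt{g(\delta)}+\delta\big)^{n+1}
+C_n\big(|\lambda|\sqrt{g(\delta)}\big)^{-n},
\label{key}
\end{equation}
and the theorem follows on choosing $g(\delta)=1/|\lambda|$. The proof is short
because $n$ stays fixed while $\delta\to0$. No estimate has to be uniform in
$n$, and the derivatives of the iterates need not converge.

\medskip

Several of the ingredients come from earlier work. Comparing the characteristic
function with that of a short-time approximation, with a step that depends on
the frequency, is the method of Fournier and Printems \cite{FP}. It was
developed by Debussche and Romito \cite{DR}, and Sanz-Sol\'e and S\"u\ss\
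\cite{SS} applied it to (\ref{spde}) with Lipschitz coefficients, obtaining
Besov regularity of order less than one. Bally and Cl\'ement \cite{BCl} and
Bally and Caramellino \cite{BC} balance an approximation error against an
integration by parts for the approximation. For diffusions, De Marco \cite{DM}
integrates by parts on a short final interval. Romito
\cite[Section 2.2]{romito} mentions Picard iterates as natural approximations
of higher order, but notes that their law is hard to evaluate and turns to a
conditionally Gaussian scheme.

Integration by parts through a shift of the noise goes back to Bismut
\cite{bismut}. Our direction, and the splitting of the derivative into a main
term and a small remainder, were used by Hu, Huang, Nualart and Sun
\cite[Section 4]{HHNS}, following Bally and Pardoux \cite{BP}, to prove that a
density already known to be smooth is positive. The use of $\Gamma\ge0$ and
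$f\ge0$ to bound the main term from below is taken from \cite{NQ}. Our
contribution is the observation that this one direction controls the law of
every short-time Picard iterate well enough to give full smoothness.

\medskip

Section \ref{prel} fixes the hypotheses and states the standard facts that we
use. Sections \ref{integral} and \ref{ex} construct the integrals in
(\ref{mild}) and the solution. This material is known, and we include proofs to
keep the paper self-contained. The new argument is in Sections \ref{direction}
and \ref{smooth}.

Constants denoted by $C$ may change from line to line. They may depend on the
equation, on $T$ and on the indices $n$, $k$, $p$, but never on $\delta$ or
$\lambda$.

\section{Preliminaries}
\label{prel}

Write $\cF m(\xi)=\int e^{-2\pi i\xi\cdot z}m(dz)$ for the Fourier transform.
Let $\mu$ be a non-negative tempered measure on $\R^d$ whose Fourier transform,
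in the sense of distributions, is a non-negative function $f$, continuous away
from the origin. The noise is a centred Gaussian family indexed by
$\mathcal{C}_0^\infty(\R^{d+1})$, with
$$
E(W(\varphi_1)W(\varphi_2))=\int_0^\infty\int_{\R^d}
\cF\varphi_1(t)(\xi)\overline{\cF\varphi_2(t)(\xi)}\,\mu(d\xi)dt .
$$
The following assumption from \cite{NQ} is in force throughout.

\medskip
\noindent{\bf Hypothesis A}. The fundamental solution of $L$ is a non-negative
measure $\Gamma(t,dx)dt$, and for every $T>0$ we have
$\sup_{t\le T}\Gamma(t,\R^d)<\infty$ and $g(T)<\infty$.
\medskip

In particular, $g$ is continuous and non-decreasing, and $g(0)=0$.

Let $\cH$ be the completion of the real Schwartz space for the semi-norm
$\|\cF\varphi\|_{L^2(\mu)}$. Test functions are dense in $L^2(\mu)$ and $\mu$
is symmetric, so $\cF$ identifies $\cH$ with the space of $v\in L^2(\mu)$ such
that $v(-\xi)=\overline{v(\xi)}$. Thus every finite signed measure $m$ with
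$\cF m\in L^2(\mu)$ defines an element of $\cH$.

Fix $T>0$ and put $\cH_T=L^2([0,T];\cH)$. The noise extends by isometry to
$\cH_T$. If $(e_j)$ is an orthonormal basis of $\cH$, the processes
$W^j_t=W({\bf 1}_{[0,t]}e_j)$ are independent Brownian motions which determine
$W$ on $[0,T]$. Since we only study laws, we take $\Omega$ to be their path
space and $(\cF_t)$ their completed filtration. The norm of $L^p(\Omega)$ is
written $\|\cdot\|_p$. We use two standard facts (see, for instance,
\cite{dz}).

\medskip
\noindent{\bf Burkholder's inequality}. Let $p\ge2$. For predictable
$G\in L^p(\Omega;\cH_T)$, the It\^o integral
$G\cdot W=\sum_j\int_0^T\langle G(r),e_j\rangle_\cH\, dW^j_r$ satisfies
\begin{equation}
\|G\cdot W\|_p\le C\|G\|_{L^p(\Omega;\cH_T)}.
\label{bdg}
\end{equation}
Finite sums of processes $Y{\bf 1}_{(r,r']}e_j$, with $Y$ bounded and
$\cF_r$-measurable, are dense among such $G$.

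\medskip
\noindent{\bf The Cameron--Martin formula}. Let $h$ be a unit vector of
$\cH_T$ and $\eta\in\R$. Write $Y^\eta$ for the composition of a random
variable $Y$ with the shift of $\Omega$ that adds
$\eta\int_0^\cdot\langle h(r),e_j\rangle_\cH\, dr$ to each $W^j$. Then, for
$Y\ge0$ or $Y\in L^2(\Omega)$,
\begin{equation}
E(Y^\eta)=E\big(Ye^{\eta W(h)-\eta^2/2}\big).
\label{cm}
\end{equation}
The shift therefore preserves null sets, and hence the filtration and
predictability. By the Cauchy--Schwarz inequality,
\begin{equation}
\|Y^\eta\|_p\le e^{\eta^2/(2p)}\|Y\|_{2p}.
\label{shiftbound}
\end{equation}

\section{Stochastic integrals}
\label{integral}

By a {\it field} we mean a real process
$Z=\{Z(s,y),\,(s,y)\in[0,T]\times\R^d\}$ that is measurable for the product of
the predictable and Borel $\sigma$-fields. Fields that are modifications of
each other are identified. For $p\ge2$, let $\cX_p$ be the Banach space of
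fields with
$$
\|Z\|_p:=\sup_{s,y}\|Z(s,y)\|_p<\infty .
$$
The first part of the next lemma is a form of a known estimate (see \cite{Da}
and \cite[Proposition 3.3]{NQ}).

\begin{lemma}
\label{measure}
Let $\Lambda(r,dz)dr$ be a finite non-negative measure on $[0,T]\times\R^d$
with $\Lambda\in\cH_T$, and let $Z\in\cX_p$, $p\ge2$. Then
$Z\Lambda=Z(r,z)\Lambda(r,dz)$ is a predictable $\cH$-valued process, and
\begin{equation}
\|Z\Lambda\|_{L^p(\Omega;\cH_T)}\le\|Z\|_p\|\Lambda\|_{\cH_T}.
\label{upper}
\end{equation}
If moreover $Z\ge c$ for a constant $c$, then almost surely
\begin{equation}
\langle Z\Lambda,\Lambda\rangle_{\cH_T}\ge c\|\Lambda\|_{\cH_T}^2 .
\label{lower}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The measure $\mu_k(d\xi)=e^{-|\xi|^2/k}\mu(d\xi)$ is finite, and its Fourier
transform $f_k$ is the convolution of $f$ with a Gaussian density. Hence $f_k$
is bounded and non-negative. For finite signed measures $m,m'$, Fubini's
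theorem gives
$$
\langle m,m'\rangle_k:=\int\cF m\,\overline{\cF m'}\,d\mu_k
=\iint f_k(z-z')\,m(dz)m'(dz').
$$
Since $E\iint|Z(r,z)|\Lambda(r,dz)dr<\infty$, the signed measure $Z\Lambda(r)$
is finite for almost all $(r,\omega)$. We have
$\|Z(r,z)Z(r,z')\|_{p/2}\le\|Z\|_p^2$, so Minkowski's inequality yields
$$
\Big\|\int_0^T\langle Z\Lambda(r),Z\Lambda(r)\rangle_k\,dr\Big\|_{p/2}
\le\|Z\|_p^2\int_0^T\langle\Lambda(r),\Lambda(r)\rangle_k\,dr
\le\|Z\|_p^2\|\Lambda\|_{\cH_T}^2 .
$$
As $\mu_k\uparrow\mu$, monotone convergence shows that $Z\Lambda\in\cH_T$
almost surely and that (\ref{upper}) holds. The coordinates
$\langle Z\Lambda(r),e_j\rangle_\cH$ are predictable by Fubini's theorem.
Finally, if $Z\ge c$ then
$\int_0^T\langle(Z-c)\Lambda(r),\Lambda(r)\rangle_k\,dr\ge0$, and (\ref{lower})
follows by dominated convergence. \hfill\qed

\medskip

For $0<\delta\le T$ and $(s,y)\in[0,T]\times\R^d$, put
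$$
\Gamma^\delta_{s,y}(r,dz)={\bf 1}_{\{T-\delta<r<s\}}\,\Gamma(s-r,y-dz),
$$
where $\Gamma(s-r,y-dz)$ is the image of $\Gamma(s-r)$ under $z\mapsto y-z$. The
total mass of $\Gamma^\delta_{s,y}(r,dz)dr$ is at most $C\delta$. Also
$\|\Gamma^\delta_{s,y}\|_{\cH_T}^2\le g(\delta)$, with equality for $s=T$.
Define
$$
I_\delta Z(s,y)=(Z\Gamma^\delta_{s,y})\cdot W,\qquad
J_\delta Z(s,y)=\int_0^T\int_{\R^d}Z(r,z)\Gamma^\delta_{s,y}(r,dz)dr .
$$
These are again fields. Indeed, if a predictable integrand depends measurably
on a parameter, its indefinite It\^o or Lebesgue integral has a version that is
jointly predictable and measurable in the parameter \cite{SY}. We take $(s,y)$
as the parameter and evaluate at time $s$. From (\ref{bdg}), (\ref{upper}) and
Minkowski's inequality we get, for $p\ge2$,
\begin{equation}
\|I_\delta Z\|_p\le C\sqrt{g(\delta)}\,\|Z\|_p,\qquad
\|J_\delta Z\|_p\le C\delta\,\|Z\|_p .
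\label{IJ}
\end{equation}

\section{Existence and approximation of solutions}
\label{ex}

In this notation, Equation (\ref{mild}) reads $u=I_T\sigma(u)+J_Tb(u)$. We
assume in this section that $\sigma$ and $b$ are Lipschitz. The following
result goes back to Dalang \cite[Theorem 13]{Da}.

\begin{theorem}
\label{sol}
Equation (\ref{mild}) has exactly one solution $u$ in $\cX_2$, and
$u\in\cX_p$ for every $p\ge2$.
\end{theorem}

\noindent{\it Proof.}
Give $\cX_p$ the equivalent norm $\sup_{s,y}e^{-\beta s}\|Z(s,y)\|_p$. Repeat
the proof of (\ref{IJ}) with the field $e^{-\beta r}Z(r,z)$ and the measure
$e^{-\beta(s-r)}\Gamma^T_{s,y}(r,dz)$. This shows that the map
$Z\mapsto I_T\sigma(Z)+J_Tb(Z)$ has Lipschitz constant at most
$$
C\Big(\int_0^Te^{-2\beta r}\|\Gamma(r)\|_\cH^2\,dr\Big)^{1/2}+\frac{C}{\beta},
$$
with $C$ independent of $\beta$. For large $\beta$ it is a contraction. The
fixed points for different $p$ agree because $\cX_p\subset\cX_2$. \hfill\qed

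\begin{example}
\rm For the heat equation with $d\ge1$ and the wave equation with $d\le3$,
Hypothesis A is equivalent to $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ (see
\cite{Da}). Suppose that $\mu\ne0$ and choose a ball of positive
$\mu$-measure. On that ball, for small $s$, we have $|\cF\Gamma(s)|\ge1/2$ in
the first case and $|\cF\Gamma(s)|\ge s/2$ in the second. So condition
(\ref{lowbound}) below holds with $\gamma=1$ and $\gamma=3$, respectively.
\end{example}

From now on $\delta$ ranges over $(0,T]$ and is mostly omitted from the
notation. We write
$$
I=I_\delta,\qquad J=J_\delta,\qquad a=\sqrt{g(\delta)},\qquad\eps=a+\delta .
$$
The Picard iterates on the final interval $[T-\delta,T]$ are
\begin{equation}
u_0=u-I\sigma(u)-Jb(u),\qquad u_{n+1}=u_0+I\sigma(u_n)+Jb(u_n).
\label{picard}
\end{equation}

\begin{lemma}
\label{approx}
Each $u_0(s,y)$ is $\cF_{T-\delta}$-measurable. For all $n\ge0$ and $p\ge2$,
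\begin{equation}
\|u-u_n\|_p\le C\eps^{n+1}.
\label{error}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The integrals in $u_0=(I_T-I)\sigma(u)+(J_T-J)b(u)$ run only over times
$r\le T-\delta$, which proves the first claim. By (\ref{IJ}) and Theorem
\ref{sol}, $\|u-u_0\|_p\le C\eps$. Since
$$
u-u_{n+1}=I(\sigma(u)-\sigma(u_n))+J(b(u)-b(u_n)),
$$
(\ref{IJ}) also gives $\|u-u_{n+1}\|_p\le C\eps\|u-u_n\|_p$. \hfill\qed

\section{Differentiation in one direction}
\label{direction}

Fix $x\in\R^d$ and suppose that $g(\delta)>0$ for all $\delta>0$. We define a
unit vector $h\in\cH_T$ and a third linear operator on fields by
$$
h=a^{-1}\Gamma^\delta_{T,x},\qquad
KZ(s,y)=a^{-1}\langle Z\Gamma^\delta_{s,y},h\rangle_{\cH_T}.
$$
Like $JZ$, the process $KZ$ is a field. Lemma \ref{measure} gives
\begin{equation}
\|KZ\|_p\le\|Z\|_p,\qquad\mbox{and}\qquad KZ(T,x)\ge c\ \mbox{ a.s. if }Z\ge c .
\label{K}
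\end{equation}

Let $Z$ be a field or a random variable with $\|Z\|_p<\infty$ for all $p$, and
let $Z^\eta$ be its shift along $h$. We call $Z$ {\it differentiable} if
$$
\partial Z=\lim_{\eta\to0}\frac{Z^\eta-Z}{\eta}
$$
exists in each of the norms $\|\cdot\|_p$, $p\ge2$. For fields the convergence
is uniform in $(s,y)$, so $\partial$ commutes with evaluation at a point. We
have $W(h)^\eta=W(h)+\eta$. We also have $u_0^\eta=u_0$, by Lemma \ref{approx}
and because $h$ vanishes on $[0,T-\delta]$. Therefore
\begin{equation}
\partial W(h)=1,\qquad\partial u_0=0 .
\label{start}
\end{equation}
Let $\mathcal{A}$ be the set of $\mathcal{C}^\infty$ functions $\phi:\R\to\R$
such that $\phi^{(k)}$ is bounded for every $k\ge1$.

\begin{lemma}
\label{rules}
Let $Y,Z$ be differentiable and $\phi\in\mathcal{A}$. Then the following
derivatives exist, those in (\ref{commute}) when $Z$ is a field:
\begin{gather}
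\partial(YZ)=Y\partial Z+Z\partial Y,\qquad
\partial\phi(Z)=\phi'(Z)\partial Z,\label{chain}\\
\partial IZ=I\partial Z+aKZ,\qquad\partial JZ=J\partial Z,\qquad
\partial KZ=K\partial Z .\label{commute}
\end{gather}
If $Y$ is a random variable, then
\begin{equation}
E(\partial Y)=E(YW(h)).
\label{ibp}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The rules (\ref{chain}) follow from H\"older's inequality together with
\begin{gather*}
Y^\eta Z^\eta-YZ=Y(Z^\eta-Z)+Z^\eta(Y^\eta-Y),\\
|\phi(Z^\eta)-\phi(Z)-\phi'(Z)(Z^\eta-Z)|\le\|\phi''\|_\infty|Z^\eta-Z|^2 .
\end{gather*}
Next, for predictable $G\in L^4(\Omega;\cH_T)$ we have
$$
(G\cdot W)^\eta=G^\eta\cdot W+\eta\langle G^\eta,h\rangle_{\cH_T}.
$$
For the elementary processes of Section \ref{prel} this is the definition of
the shift. It extends by density, because by (\ref{bdg}) and
(\ref{shiftbound}) both sides are continuous linear maps of $G$ from
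$L^4(\Omega;\cH_T)$ to $L^2(\Omega)$. Taking $G=Z\Gamma^\delta_{s,y}$, and
noting that $J$ and $K$ act pathwise, we find
$$
(IZ)^\eta=I(Z^\eta)+\eta aK(Z^\eta),\qquad(JZ)^\eta=J(Z^\eta),\qquad
(KZ)^\eta=K(Z^\eta).
$$
Since $I$, $J$ and $K$ are bounded linear operators on every $\cX_p$, this
proves (\ref{commute}). Finally, (\ref{ibp}) is the derivative of (\ref{cm}) at
$\eta=0$. \hfill\qed

\medskip

We need bounds that are uniform in $\delta$, and we keep track of them in the
manner of Kusuoka and Stroock \cite{KS}. Let $\cR_k$ be the class of fields or
random variables $Z$, depending on $\delta$, such that
$\partial Z,\dots,\partial^kZ$ exist for each $\delta$ and
$$
\sup_{0<\delta\le T}\|\partial^jZ\|_p<\infty
\qquad\mbox{for all }0\le j\le k,\ p\ge2 .
$$
We call $Z$ {\it regular} if it belongs to every $\cR_k$. If $Z$ is regular, so
is $\partial Z$, and so is $Z(T,x)$ when $Z$ is a field.

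\begin{lemma}
\label{closure}
Constants, $a$, $W(h)$ and $u_0$ are regular. Regularity is preserved by sums,
by products, by composition with functions in $\mathcal{A}$, and by $I$, $J$
and $K$.
\end{lemma}

\noindent{\it Proof.}
The number $a$ is deterministic and at most $\sqrt{g(T)}$, the variable $W(h)$
is standard normal, and $\|u_0\|_p\le C$ by (\ref{error}). With (\ref{start}),
this proves the first claim.

We show by induction that each $\cR_k$ is stable under the listed operations.
For $k=0$, use H\"older's inequality, the linear growth of functions in
$\mathcal{A}$, (\ref{IJ}) and (\ref{K}). Suppose that $\cR_k$ is stable, and let
$X$ be obtained from $Y,Z\in\cR_{k+1}$ by one of the operations. Then
$X\in\cR_k$. By Lemma \ref{rules}, and because $\phi'\in\mathcal{A}$ whenever
$\phi\in\mathcal{A}$, the derivative $\partial X$ is built by the listed
operations from $a,Y,Z,\partial Y,\partial Z$, all of which lie in $\cR_k$. So
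$\partial X\in\cR_k$, that is, $X\in\cR_{k+1}$. \hfill\qed

\section{Smoothness of the density}
\label{smooth}

We first check that the derivative of a Picard iterate has size $a$.

\begin{proposition}
\label{iterates}
Suppose that $\sigma,b\in\mathcal{A}$, that $\sigma\ge c>0$, and that
$g(\delta)>0$ for $\delta>0$. Then $u_n$ and $v_n:=a^{-1}\partial u_n$ are
regular for every $n\ge0$. For all $n\ge1$ and $p\ge2$,
\begin{equation}
P\big(v_n(T,x)<c/2\big)\le C\eps^p .
\label{bad}
\end{equation}
\end{proposition}

\noindent{\it Proof.}
The fields $u_n$ are regular by (\ref{picard}) and Lemma \ref{closure}. By
(\ref{start}) and Lemma \ref{rules}, $v_0=0$ and
$$
v_n=K\sigma(u_{n-1})+I\big(\sigma'(u_{n-1})v_{n-1}\big)
+J\big(b'(u_{n-1})v_{n-1}\big),\qquad n\ge1 .
$$
So the $v_n$ are regular too, by induction. At the point $(T,x)$, the first
term on the right is at least $c$, by (\ref{K}). The sum of the other two has
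$L^p$ norm at most $C\eps\|v_{n-1}\|_p\le C\eps$, by (\ref{IJ}). Markov's
inequality gives (\ref{bad}). \hfill\qed

\medskip

The following is Theorem 6.2 of \cite{NQ}. The time $t=0$ has to be excluded,
since $u(0,x)=0$.

\begin{theorem}
\label{main}
Let Hypothesis A hold. Let $\sigma$ and $b$ be $\mathcal{C}^\infty$ functions
whose derivatives of every order $k\ge1$ are bounded, with $|\sigma|\ge c>0$ on
$\R$. Suppose that, for some $\gamma>0$ and $C_1>0$,
\begin{equation}
g(\tau)\ge C_1\tau^\gamma,\qquad 0<\tau\le1 .
\label{lowbound}
\end{equation}
Then, for every $t>0$ and $x\in\R^d$, the random variable $u(t,x)$ has a
density of class $\mathcal{C}^\infty$, which is bounded together with all its
derivatives.
\end{theorem}

\noindent{\it Proof.}
Take $T=t$. The function $\sigma$ has constant sign, so after replacing
$(\sigma,W)$ by $(-\sigma,-W)$ if necessary, we may assume that $\sigma\ge c$.
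By (\ref{lowbound}), $g(\delta)>0$ for all $\delta>0$, so Proposition
\ref{iterates} applies. Fix $n\ge1$ and put $U=u_n(T,x)$ and $V=v_n(T,x)$, so
that $\partial U=aV$.

Choose a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,c/4]$ and
to $1$ on $[c/2,\infty)$. The function $\psi(r)=\chi(r)/r$, with $\psi(0)=0$,
belongs to $\mathcal{A}$. Define
$$
H_0=1,\qquad H_{k+1}=W(h)\psi(V)H_k-\partial\big(\psi(V)H_k\big).
$$
By Lemma \ref{closure} each $H_k$ is regular, so $\|H_k\|_2\le C$. For
$\lambda\in\R$, apply (\ref{ibp}) to the real and imaginary parts of
$e^{i\lambda U}\psi(V)H_k$. This gives
$$
i\lambda a\,E\big(e^{i\lambda U}\chi(V)H_k\big)
=E\big(e^{i\lambda U}H_{k+1}\big).
$$
On the other hand, by (\ref{bad}) with $p=2n$,
$$
E\big|(1-\chi(V))H_k\big|\le\|H_k\|_2\,P(V<c/2)^{1/2}\le C\eps^n .
$$
Suppose that $|\lambda|a\ge1$. The last two displays show that
$$
\big|E(e^{i\lambda U}H_k)\big|\le C\eps^n
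+(|\lambda|a)^{-1}\big|E(e^{i\lambda U}H_{k+1})\big| .
$$
Using this for $k=0,\dots,n-1$, we obtain
$|Ee^{i\lambda U}|\le C\eps^n+C(|\lambda|a)^{-n}$. By (\ref{error}),
$|Ee^{i\lambda u(T,x)}-Ee^{i\lambda U}|\le C|\lambda|\eps^{n+1}$. Since
$|\lambda|\eps\ge1$, we conclude that
$$
\big|Ee^{i\lambda u(T,x)}\big|\le C|\lambda|\eps^{n+1}+C(|\lambda|a)^{-n},
$$
which is (\ref{key}).

The left-hand side does not depend on $\delta$. For large $|\lambda|$, the
continuity of $g$ allows us to choose $\delta\le\min(T,1)$ with
$g(\delta)=1/|\lambda|$. Then $a=|\lambda|^{-1/2}$, so $|\lambda|a\ge1$, and
$\delta\le(C_1|\lambda|)^{-1/\gamma}$ by (\ref{lowbound}). Hence
$\eps\le C|\lambda|^{-\kappa}$ with $\kappa=\min(1/2,1/\gamma)$, and
$$
\big|Ee^{i\lambda u(T,x)}\big|\le
C|\lambda|^{1-\kappa(n+1)}+C|\lambda|^{-n/2}.
$$
As $n$ is arbitrary, the characteristic function of $u(T,x)$ decays faster than
every power of $|\lambda|$. Fourier inversion completes the proof. \hfill\qed

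\begin{remark}
\rm Apart from ensuring that $g>0$, condition (\ref{lowbound}) serves only to
control the term $\delta$ in $\eps$, which comes from the drift. If $b=0$, we
can take $\eps=a$, and it is enough that $g(\delta)>0$ for all $\delta>0$.
\end{remark}

\begin{remark}
\rm The argument concerns the law of $u(t,x)$ only. It does not give the
Malliavin differentiability of the solution or the negative moments of its
Malliavin matrix, which are proved in \cite{QS,qs2,NQ} and have other uses. Nor
does it replace the separate result \cite[Theorem 5.2]{NQ} on absolute
continuity for less regular coefficients.
\end{remark}

\end{document}
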